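\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\mn}{{\mathfrak N}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\veps}{\varepsilon}
\newcommand{\be}{{\mathbf e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Limit laws for a walk driven by its visits to zero]{Sharp criteria for the limit laws of a random walk driven by its visits to zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 60F17, 60K05.}
\keywords{Self-interacting random walk, invariance principle, excursion theory, scale mixtures, inhomogeneous renewal process}

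\begin{abstract}
We study the nearest neighbor walk on $\zz$ whose $k$-th excursion from zero has drift $\veps_k$ toward the origin, assuming only that $\veps_k\to0$. We give necessary and sufficient conditions on $\veps$ for the invariance principle, for the existence of a diffusive scaling limit, and for convergence to the symmetric exponential law. Under any normalization, a nonzero limit law is either a Gaussian scale mixture reached at scale $\sqrt n$, or a scale mixture of symmetric exponential laws reached at a smaller scale. For monotone $\veps$ this leaves exactly three regimes. In the critical one, $n\veps_n\to\theta\in(0,\infty)$, we compute the limit law explicitly.
\end{abstract}
\maketitle

\section{Introduction}

Let $\veps=(\veps_k)_{k\ge1}$ be a sequence in $[0,1)$ such that
\begin{equation}\label{standing}
\lim_{k\to\infty}\veps_k=0.
\end{equation}
We study a nearest neighbor walk $X=(X_n)_{n\ge0}$ on $\zz$ with $X_0=0$. Its visits to the origin are counted by $\eta_n=\#\{0\le i\le n:X_i=0\}$, and it moves according to
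\[
P(X_{n+1}=X_n\pm1\mid X_0,\dots,X_n)=\tfrac12\bigl(1\mp\operatorname{sign}(X_n)\,\veps_{\eta_n}\bigr),
\]
where $\operatorname{sign}(0)=0$. Thus the excursions from zero are independent, and the $k$-th one has drift $\veps_k$ toward the origin. Condition \eqref{standing} is in force throughout.

The model is due to Ben-Ari, Merle and Roitershtein \cite{bmr}. They proved the invariance principle when $n\veps_n\to0$, which they call the supercritical regime. They also proved that $X_n$, suitably normalized, has a symmetric exponential limit when $\veps$ is regularly varying and $n\veps_n/\log n\to\infty$, the subcritical regime. The critical regime, in which $\veps_n$ has order $1/n$, was left open there.

We replace the hypotheses of both theorems by explicit conditions that are necessary and sufficient, with no regularity assumed (Theorems~\ref{th:super} and~\ref{th:sub}). We determine all diffusive scaling limits of the path and their domains of attraction (Theorem~\ref{th:crit}), which covers the critical regime. We then show that only two kinds of limit law are possible for $X_n$, whatever the normalization (Theorem~\ref{th:class}). For monotone sequences, all of this reduces to the short list in Corollary~\ref{cor:mono}.

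The work closest to our critical regime is that of Angel, Goodman and Merle \cite{agm} on invasion percolation. Their limit is a Brownian motion whose drift is a random function of its running infimum. The process in Corollary~\ref{cor:crit} is a symmetrized analogue of theirs, with the deterministic function $v\mapsto\theta/v$. Pilipenko and Khomenko \cite{pk} obtained a drift depending on local time from a different model, a triangular array in which a bias to the right grows at each visit to zero. Proving convergence through large excursions is a known method for regenerative processes, see Lambert and Simatos \cite{ls}, and we adapt it to excursions that are not identically distributed. Below the diffusive scale, the argument of \cite{bmr} compares $X$ with walks of constant drift. We use instead the unimodality of the return times, which follows from a theorem of Steutel and van Harn \cite{svh}.

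Section~\ref{sec:results} states the results and Section~\ref{sec:prel} gathers the tools. The diffusive scale is treated in Section~\ref{sec:diff}, and the smaller scales in Section~\ref{sec:sub}.

\section{Statement of main results}\label{sec:results}

Put $y_k=1/\veps_k\in(1,\infty]$. Let $T_k$ be the time of the $k$-th return to zero, with $T_0=0$, and let $\tau_k=T_k-T_{k-1}$. We write $\Rightarrow$ for convergence in distribution, $N$ for a standard normal variable, and $\xi$ for a variable with density $e^{-2|x|}$. In products such as $\Sigma N$ and $V\xi$ the factors are independent. Extend $X$ to real times by linear interpolation, and define $\cali_r\in C(\rr_+,\rr)$ by $\cali_r(t)=X_{r^2t}/r$.

\subsection{Supercritical Regime}
Let $K_n$ be the index of the $n$-th term of $\veps$ that is at most $1/n$.

\begin{theorem}\label{th:super}
The following are equivalent.
\begin{itemize}
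\item[(i)] $\cali_r$ converges weakly to standard Brownian motion as $r\to\infty$.
\item[(ii)] $X_n/\sqrt n\Rightarrow N$.
\item[(iii)] $\displaystyle\lim_{n\to\infty}\frac1{n^2}\sum_{k\le K_n:\ \veps_k>1/n}\frac1{\veps_k}=0.$
\end{itemize}
\end{theorem}

Condition (iii) is much weaker than $n\veps_n\to0$. For instance, let $\veps_k=0$ when $k$ has the form $[j^{3/2}]$, and $\veps_k=k^{-1/4}$ otherwise. Then $k\veps_k\to\infty$ along a set of density one. Yet $K_n\le n^{3/2}$, so the sum in (iii) is at most $n^{15/8}$.

\subsection{Critical Regime}
For $c\in[0,\infty]$ let $w(c)=\sqrt{c^2+1}-c$, with $w(\infty)=0$. Put
\[
w_k(r)=\frac{w(r\veps_k)}r=\sqrt{\veps_k^2+r^{-2}}-\veps_k,\qquad \ell_k(r)=\sum_{j\le k}w_j(r).
\]
Let $\calm$ be the set of measures on $\rr_+\times[0,\infty]$ whose first marginal is Lebesgue measure. It is compact and metrizable in the vague topology. Define $\mu_r\in\calm$ and a probability measure $\rho_r$ on $[0,1]$ by
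\begin{align*}
\mu_r&=\sum_{k\ge1}\mathrm{Leb}|_{[\ell_{k-1}(r),\ell_k(r))}\otimes\delta_{r\veps_k},\\
\rho_r&=\sum_{k\ge1}\bigl(e^{-\ell_{k-1}(r)}-e^{-\ell_k(r)}\bigr)\delta_{w(r\veps_k)}.
\end{align*}

We next describe the limit processes. For $0\le c<\infty$, let $\mn_c$ be the It\^o measure of the excursions of Brownian motion with drift $-c$ above its infimum, each given a fair random sign. Let $\zeta$ denote the lifetime of an excursion. Given $\mu\in\calm$, take a Poisson process of points $(l_i,c_i,e_i)$ with intensity $\mathbf 1_{\{c<\infty\}}w(c)^{-1}\mu(dl,dc)\,\mn_c(de)$, and set
\[
\sigma(l)=2\mu([0,l]\times\{\infty\})+\sum_{l_i\le l}\zeta(e_i).
\]
Let $W^\mu(t)=e_i(t-\sigma(l_i-))$ for $t\in[\sigma(l_i-),\sigma(l_i)]$, and $W^\mu(t)=0$ at all other times. Mass at $c=\infty$ therefore corresponds to time spent at zero.

The construction is unaffected by an increasing homeomorphic change of the first coordinate. So, for a finite nonzero measure $\nu$ on $[0,\infty]$, it applies to
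\begin{equation}\label{munu}
\mu^\nu(dv,dc)=dv\int\nu(d\theta)\,\frac{w(\theta/v)}{w(\theta)}\,\delta_{\theta/v}(dc),
\end{equation}
where the ratio, which lies between $1$ and $v$, is read as $v$ at $\theta=\infty$. We denote the resulting process by $W_\nu$.

\begin{theorem}\label{th:crit}
All limits below are as $r\to\infty$ or $n\to\infty$.
\begin{itemize}
\item[(i)] If $\mu_r\to\mu$ along a sequence, then $\cali_r\Rightarrow W^\mu$ along that sequence. The processes $\cali_r$ converge weakly if and only if $\mu_r$ converges.
\item[(ii)] As $\veps$ varies, the limits of the full family $\cali_r$ are exactly the processes $W_\nu$.
\item[(iii)] $X_n/\sqrt n$ converges in distribution if and only if $\rho_r$ converges weakly. The limit is then $\Sigma N$, where $\Sigma$ has law $\lim\rho_r$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:crit}
Suppose that $n\veps_n\to\theta\in[0,\infty)$. Then $\cali_r$ converges weakly to the concatenation of a Poisson process of excursions with intensity $dv\,\mn_{\theta/v}$. For $\theta=0$ this is Brownian motion. For $\theta>0$ we have $X_n/\sqrt n\Rightarrow\Sigma_\theta N$, where
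\[
P(\Sigma_\theta>x)=(1-x^2)^{-\theta}\exp\Bigl(-\frac{2\theta x^2}{1-x^2}\Bigr),\qquad 0\le x<1.
\]
\end{corollary}

\subsection{Subcritical Regime}
Let $s_k$ be the unique positive solution of $\sum_{j\le k}(y_j\wedge s)^3=s^4$, and put
\[
\omega_k=\frac{y_k\wedge s_k}{s_k^2},\qquad \Omega_k=\sum_{j\le k}\omega_j,\qquad
\Delta_k(L)=\{j\ge1:|\Omega_j-\Omega_k|\le L\}.
\]
Let $k_n$ be the smallest median of $\eta_n$. We will see that $T_k$ fluctuates on the scale $s_k^2$, and that $\eta_n$ fluctuates over the windows $\Delta_{k_n}(L)$.

\begin{theorem}\label{th:sub}
The following are equivalent.
\begin{itemize}
\item[(i)] $X_n/b_n\Rightarrow\xi$ for some positive sequence $(b_n)$.
\item[(ii)] $b_n\veps_{\eta_n}\to1$ in probability for some positive sequence $(b_n)$.
\item[(iii)] For some positive sequence $(\beta_k)$,
\begin{equation}\label{flat}
\lim_{k\to\infty}\sum_{j\in\Delta_k(1)}\omega_j\,\bigl(1\wedge|\beta_k\veps_j-1|\bigr)=0.
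\end{equation}
\end{itemize}
In that case {\rm(i)} and {\rm(ii)} hold precisely when $b_n\sim\beta_{k_n}$.
\end{theorem}

As in \cite{bmr}, let $c_n=\min\{k:\sum_{j\le k}(1+y_j)\ge n\}$.

\begin{corollary}\label{cor:rv}
Let $\veps$ be regularly varying. Then $X_n/b_n\Rightarrow\xi$ for some $(b_n)$ if and only if $n\veps_n\to\infty$, and one may then take $b_n=1/\veps_{c_n}$.
\end{corollary}

\subsection{Classification of the limit laws}
We call a random variable $Z$ nonzero if $P(Z\ne0)>0$.

\begin{theorem}\label{th:class}
Suppose that $b_n>0$ and $X_n/b_n\Rightarrow Z$, with $Z$ nonzero. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] $b_n/\sqrt n$ has a limit in $(0,\infty)$, and $Z$ has the law of $\Sigma N$ with $\Sigma$ bounded.
\item[(b)] $b_n=o(\sqrt n)$, and $Z$ has the law of $V\xi$, where $V\ge0$ and
\begin{equation}\label{caseb}
b_n\to\infty,\qquad b_n=o(s_{k_n}),\qquad y_{\eta_n}/b_n\Rightarrow V.
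\end{equation}
\end{itemize}
Conversely, \eqref{caseb} implies $X_n/b_n\Rightarrow V\xi$. Every law on $[0,\infty)$ occurs as the law of $V$ in \eqref{caseb} for some $\veps$.
\end{theorem}

\begin{corollary}\label{cor:mono}
Let $\veps$ be non-increasing. Then $X_n/b_n$ has a nonzero limit in distribution for some positive $(b_n)$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $n\veps_n\to0$. In this case $X_n/\sqrt n\Rightarrow N$.
\item[(ii)] $n\veps_n\to\theta\in(0,\infty)$. In this case $X_n/\sqrt n\Rightarrow\Sigma_\theta N$.
\item[(iii)] All $\veps_n$ are positive and $\veps_{n+\lceil d_n\rceil}\sim\veps_n$, where $d_n=\veps_n\bigl(\sum_{k\le n}\veps_k^{-3}\bigr)^{1/2}$. In this case $n\veps_n\to\infty$ and $\veps_{c_n}X_n\Rightarrow\xi$.
\end{itemize}
\end{corollary}

For example, $\veps_n=2^{-1-[\log_4n]}$ is monotone and of order $n^{-1/2}$, but no normalization of $X_n$ has a nonzero limit.

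\begin{remark}
Convergence of $X_n/\sqrt n$ to a nonzero limit implies convergence of $\cali_r$ if $\veps$ is monotone or if the limit is $N$. We do not know whether this is true in general. We therefore do not claim that the laws of the variables $W_\nu(1)$ exhaust the limits in Theorem~\ref{th:crit}-(iii).
\end{remark}

\section{Preliminaries}\label{sec:prel}

The letters $C$ and $\kappa$ denote positive constants that may depend on $\veps$ and change from line to line. The symbol $\asymp$ means equality up to such constants. We write $R_n=|X_n|$ and $D_n=\veps_{\eta_n}$.

\subsection{Durations of excursions}
The classical formula for first returns (see \cite[Lemma~3.1]{bmr}) reads
\begin{equation}\label{gf}
E z^{\tau_k}=\frac{1-\sqrt{1-(1-\veps_k^2)z^2}}{1-\veps_k}=\frac{(1+\veps_k)z^2}{1+\sqrt{1-(1-\veps_k^2)z^2}}.
\end{equation}
It gives $E\tau_k=1+y_k$ and, if $\veps_k>0$, $\operatorname{Var}\tau_k=y_k^3-y_k$.

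\begin{lemma}\label{lem:mom}
For all $k\ge1$, $s\ge1$ and $t\ge0$,
\[
E(\tau_k\wedge s^2)\asymp y_k\wedge s,\qquad E\bigl[(\tau_k\wedge s^2)^2\bigr]\asymp(y_k\wedge s)^3,
\]
and $P(\tau_k>t)\le Ce^{-\veps_k^2t/2}$.
\end{lemma}

\begin{proof}
Let $u_i=\binom{2i}i4^{-i}\asymp i^{-1/2}$. Since $\sup_k\veps_k<1$, expanding \eqref{gf} gives
\[
P(\tau_k=2i)=\frac{u_i}{2i-1}\,\frac{(1-\veps_k^2)^i}{1-\veps_k}\asymp i^{-3/2}(1-\veps_k^2)^i .
\]
The tail bound follows. For $p=1,2$, the $p$-th truncated moment is at most $C\sum_ii^{-3/2}(i\wedge s^2)^p\le Cs^{2p-1}$. It is also at most $C\sum_ii^{p-3/2}e^{-\veps_k^2i}\le Cy_k^{2p-1}$. For the lower bounds, keep only the terms $i\le(y_k\wedge s)^2$, for which $(1-\veps_k^2)^i\ge\kappa$.
\end{proof}

\subsection{Comparison with homogeneous walks}
We use the monotone coupling of \cite[Lemma~3.2]{bmr}. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. Let $R$ step up at time $i$ when $R_{i-1}=0$ or $U_i\le(1-D_{i-1})/2$. Let $S^\delta$ be the walk on $\zz$, started at zero, that steps up when $U_i\le(1-\delta)/2$.

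\begin{lemma}\label{lem:comp}
Let $x>0$, $\delta\in(0,1)$ and $m<n$.
\begin{itemize}
\item[(i)] $R_n$ is stochastically smaller than $|S^0_n|$.
\item[(ii)] $P(R_n-R_m\ge x+1)\le e^{-x^2/(2(n-m))}$.
\item[(iii)] $P(R_n\ge x+1,\ D_n\ge\delta)\le e^{-2\delta x}$.
\item[(iv)] On $\{R_m\ge x,\ D_m\le\delta\}$ we have $R_i\ge x+S_i^\delta-S_m^\delta$ for $i\ge m$, as long as the right side has stayed positive.
\item[(v)] $R_n\to\infty$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
Two reflected walks of equal parity, driven by the same $U_i$, stay ordered if their drifts are ordered. This gives (i). Decomposing at the last zero of $R$ before time $n$, we get
\begin{gather*}
R_n-R_m\le1+\max_{m\le i\le n}(S^0_n-S^0_i),\\
R_n\mathbf 1_{\{D_n\ge\delta\}}\le1+\max_{i\le n}(S_n^\delta-S_i^\delta).
\end{gather*}
Time reversal and the exponential maximal inequality give (ii) and (iii). Part (iv) holds because $D$ is constant until $R$ hits zero.

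After time $T_k$, the walk $R$ dominates a reflected walk with constant drift $\delta_k=\sup_{j>k}\veps_j$. By the renewal theorem, $\limsup_nP(R_n=0)\le2\delta_k$ for every $k$, so $P(R_n=0)\to0$. Now (v) follows from $P(R_n=i)\le2^iP(R_{n+i}=0)$.
\end{proof}

\subsection{Brownian excursions with drift}
Under $\mn_c$, the process $|e|$ has entrance density $2x(2\pi t^3)^{-1/2}e^{-(x+ct)^2/2t}$ and evolves as Brownian motion with drift $-c$ killed at zero (see \cite[Chapter~VI]{rw}). Let $H_a$ be the hitting time of $a>0$ by $|e|$. For $\lambda>0$ put $q=\sqrt{c^2+2\lambda}$. We use the standard formulas
\begin{gather}
\mn_c(\zeta\in dt)=\frac{e^{-c^2t/2}}{\sqrt{2\pi t^3}}\,dt,\qquad \mn_c(1-e^{-\lambda\zeta})=q-c,\label{ito1}\\
\int_0^\infty e^{-\lambda t}\,\mn_c(|e(t)|\in dx,\ \zeta>t)\,dt=2e^{-(q+c)x}dx,\label{ito2}\\
\mn_c(e^{-\lambda H_a};H_a<\infty)=\frac{qe^{-ca}}{\sinh(qa)}.\label{ito3}
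\end{gather}
Let $\phi_\lambda(c)=(q-c)/w(c)$ and $\phi_\lambda(\infty)=2\lambda$. This function is jointly continuous, strictly increasing in $\lambda$, and lies between $\sqrt{2\lambda}$ and $2\lambda$. Write $\mu(g;l,l')$ for the integral of $g(c)$ over $(l,l']\times[0,\infty]$ with respect to $\mu$. For $\mu\in\calm$, the exponential formula gives
\begin{equation}\label{sigma}
Ee^{-\lambda\sigma(l)}=e^{-\mu(\phi_\lambda;0,l)},\qquad\text{and in particular}\quad Ee^{-\sigma(l)/2}=e^{-l}.
\end{equation}
The analogous formula holds for increments, so $\sigma$ is finite, strictly increasing and unbounded. By \eqref{ito3}, $\mn_c(H_a<\infty)/w(c)$ is bounded in $c$. Hence only finitely many excursions with $l_i\le l$ reach $\pm a$, and $W^\mu$ is continuous.

\section{Critical and Supercritical Regimes}\label{sec:diff}

\subsection{Convergence of the paths}
Since $\calm$ is compact, Theorem~\ref{th:crit}-(i) follows from the next two propositions.

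\begin{proposition}\label{prop:conv}
If $\mu_r\to\mu$ along a sequence $r\to\infty$, then $\cali_r\Rightarrow W^\mu$ along that sequence.
\end{proposition}

\begin{proof}
Fix $a,\lambda>0$, and let $h=\lceil ar\rceil$ and $z=e^{-\lambda/r^2}$. Let $H^{(k)}\le\infty$ be the time the $k$-th excursion takes to reach $\pm h$. Put
\[
\alpha_k=E(z^{H^{(k)}};H^{(k)}<\infty),\qquad \alpha_k'=E(z^{\tau_k};H^{(k)}=\infty).
\]
The corresponding Brownian quantities are
\begin{align*}
A_\lambda(c)&=\frac{\mn_c(e^{-\lambda H_a};H_a<\infty)}{w(c)},\\
B_\lambda(c)&=\frac{\mn_c(1-e^{-\lambda\zeta}\mathbf 1_{\{H_a=\infty\}})}{w(c)}=\phi_\lambda(c)+A_\lambda(c)e^{-(q-c)a}.
\end{align*}
They extend continuously to $[0,\infty]$, with $A_\lambda(\infty)=0$ and $B_\lambda(\infty)=2\lambda$. We claim that, as $r\wedge k\to\infty$,
\begin{equation}\label{one}
\frac{\alpha_k}{w_k(r)}-A_\lambda(r\veps_k)\to0,\qquad \frac{1-\alpha_k'}{w_k(r)}-B_\lambda(r\veps_k)\to0.
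\end{equation}
We may assume that $r\veps_k\to c\in[0,\infty]$. By \eqref{gf},
\[
1-Ez^{\tau_k}=\frac{(1+\veps_k)(1-z^2)}{\veps_k+\sqrt{\veps_k^2+(1-\veps_k^2)(1-z^2)}}\sim\phi_\lambda(c)\,w_k(r).
\]
The gambler's ruin recursion and the strong Markov property give
\[
\alpha_k=z\,\frac{x_+-x_-}{x_+^h-x_-^h},\qquad \alpha_k'=Ez^{\tau_k}-\alpha_kx_-^h,
\]
where $x_\pm=\bigl(1\pm\sqrt{1-(1-\veps_k^2)z^2}\bigr)/((1-\veps_k)z)$ and $x_-\le1$. If $c<\infty$, then $x_\pm=1+(c\pm q+o(1))/r$, and \eqref{one} follows from \eqref{ito3}. If $c=\infty$, put $u=2\veps_k/(1-\veps_k)$. Then
\[
\alpha_k\le P(H^{(k)}<\infty)=\frac u{(1+u)^h-1}\le\frac1{\binom h3u^2}=o\Bigl(\frac1{r^2\veps_k}\Bigr)=o(w_k(r)),
\]
and \eqref{one} holds again. For fixed $k$, the numbers $\alpha_k$, $1-\alpha_k'$ and $w_k(r)$ tend to zero as $r\to\infty$.

Fix $L>0$ and let $k^*=\max\{k:\ell_k(r)\le L\}$. Let $j_1<\dots<j_J$ be the indices $k\le k^*$ with $H^{(k)}<\infty$. Call the part of such an excursion after time $H^{(k)}$ a descent. The rest of $[0,T_{k^*}]$ consists of $J+1$ gaps, of lengths $G_1,\dots,G_{J+1}$, on which $|X|\le h$. For $p\ge0$, $g_i\in C[0,\infty]$ and $\lambda_i>0$, consider
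\[
E\Bigl(\mathbf 1_{\{J=p\}}\prod_{i=1}^pg_i(r\veps_{j_i})\prod_{i=1}^{p+1}e^{-\lambda_iG_i/r^2}\Bigr).
\]
By independence, with $j_0=0$ and $j_{p+1}=k^*+1$, it equals
\[
\sum_{j_1<\dots<j_p\le k^*}\ \prod_{i=1}^pg_i(r\veps_{j_i})\alpha_{j_i}(\lambda_i)\ \prod_{i=1}^{p+1}\ \prod_{j_{i-1}<k<j_i}\alpha_k'(\lambda_i).
\]
For continuous $g$ we have $\mu_r(g;0,l)\to\mu(g;0,l)$ uniformly in $l\le L$. By \eqref{one}, the sum therefore converges to
\[
\int_{l_1<\dots<l_p<L}\ \prod_{i=1}^{p+1}e^{-\mu(B_{\lambda_i};l_{i-1},l_i)}\prod_{i=1}^pg_i(c_i)A_{\lambda_i}(c_i)\,\mu(dl_i,dc_i),
\]
where $l_0=0$ and $l_{p+1}=L$. By the Palm and exponential formulas, this is the same expectation for the gaps and drifts of $W^\mu$ on $[0,\sigma(L)]$. Hence $J$, the rescaled gaps and the rescaled drifts converge jointly in law. The limiting drifts are finite.

Given these variables, the descents are independent walks with constant drift and fair signs, run from $\pm h$ until they hit zero. By Donsker's theorem they converge, together with their durations, to the descents of $W^\mu$. Use Skorokhod's representation to make all these convergences almost sure. Let $\Psi(x)=\operatorname{sign}(x)(|x|-a)_+$. On the gaps $|\Psi(\cali_r)|\le1/r$, so $\Psi(\cali_r)\to\Psi(W^\mu)$ locally uniformly on $[0,\sigma(L))$. Since $|\Psi(x)-x|\le a$, letting $L\to\infty$ and $a\to0$ proves the proposition.
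\end{proof}

\begin{proposition}\label{prop:inj}
The law of $W^\mu$ determines $\mu\in\calm$.
\end{proposition}

\begin{proof}
Let $\zeta_i$ be the lengths of the excursions of the path. Let $O_i$ be the time spent at zero before excursion $i$, and write $j\prec i$ if excursion $j$ precedes excursion $i$. For $z\in(0,1)$ and $\lambda>0$, consider the path functional
\[
\Phi=\sum_i(1-e^{-\lambda\zeta_i})\,e^{-zO_i/2}\prod_{j\prec i}\bigl(1-z(1-e^{-\zeta_j/2})\bigr).
\]
We have $O_i=2\mu([0,l_i]\times\{\infty\})$ and $\mn_c(1-e^{-\zeta/2})=w(c)$. The Palm and exponential formulas and \eqref{ito1} give
\[
E\Phi=\int_0^\infty\frac{1-e^{-\lambda t}}{\sqrt{2\pi t^3}}\Bigl[\int_{\{c<\infty\}}e^{-zl-c^2t/2}\,\frac{\mu(dl,dc)}{w(c)}\Bigr]dt .
\]
As $\lambda$ varies, this determines the bracket for all $t>0$ and $z\in(0,1)$. By uniqueness of Laplace transforms, it determines $\mu$ on $\{c<\infty\}$. The rest of $\mu$ is fixed by its first marginal.
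\end{proof}

\subsection{Proof of Theorem~\ref{th:crit}-(ii)}\label{sub:ss}
Suppose that $\mu_r\to\mu$ as $r\to\infty$. Define an increasing sequence $(r_k)$ by $\ell_k(r_k)=1$. Define an increasing homeomorphism $v(\cdot)$ of $(0,\infty)$ by $\mu(\phi_{1/(2v(l)^2)};0,l)=1$. The identity
\[
w_k(vr)=w_k(r)\,\phi_{1/(2v^2)}(r\veps_k)
\]
shows that $r_k/r\to v(l)$ whenever $\ell_k(r)\to l\in(0,\infty)$. It follows that the measures $\sum_kw_k(r_k)\delta_{(r_k/r,\,r_k\veps_k)}$ converge vaguely on $(0,\infty)\times[0,\infty]$. Their limit is the image of $\phi_{1/(2v(l)^2)}(c)\,\mu(dl,dc)$ under $(l,c)\mapsto(v(l),v(l)c)$.

Multiplying $r$ by a constant only dilates the first coordinate of these measures. Their limit is thus invariant under such dilations, and so it has the form $v^{-1}dv\,\nu(d\theta)$ with $\nu$ finite and nonzero. Since $\phi_{1/(2v^2)}(\theta/v)=w(\theta)/(v\,w(\theta/v))$, the image of $\mu$ under $(l,c)\mapsto(v(l),c)$ is $\mu^\nu$. Hence $W^\mu$ has the law of $W_\nu$.

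For the converse, suppose first that there are labels $v_k(r)$, non-decreasing in $k$, such that
\begin{equation}\label{labels}
\sum_kw_k(r)\,\delta_{(v_k(r),\,r\veps_k)}\to\mu^\nu\quad\text{vaguely on }\rr_+\times[0,\infty].
\end{equation}
Put $\ell(v)=\mu^\nu([0,v]\times[0,\infty])$. Then $\ell_k(r)-\ell(v_k(r))\to0$, uniformly over bounded labels. So $\mu_r$ converges to the image of $\mu^\nu$ under $(v,c)\mapsto(\ell(v),c)$, and $\cali_r\Rightarrow W_\nu$.

Given $\nu$, choose finite lists $\Theta_i$ of numbers in $[0,i)$ such that
\[
\frac1{2i}\sum_{\theta\in\Theta_i}w(\theta)\delta_\theta\to\nu\quad\text{weakly on }[0,\infty].
\]
This is possible because each term has mass at most $1/(2i)$. Let $\veps$ be the concatenation of the lists $i^{-2}\Theta_i$, and give every index in the $i$-th list the label $i^2/r$. Consecutive labels differ by $(2i+1)/r$, so the left side of \eqref{labels} is a Riemann sum for \eqref{munu}, and \eqref{labels} holds.\qed

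\subsection{Proof of Theorem~\ref{th:crit}-(iii) and Corollary~\ref{cor:crit}}
For $\mu\in\calm$, let $\rho(\mu)$ be the image of $e^{-l}\mu(dl,dc)$ under $(l,c)\mapsto w(c)$. This map is continuous, and $\rho(\mu_r)=\rho_r$. Let $\be$ be an independent exponential variable with mean $2$. For $\lambda=1/2$ we have $q+c=1/w(c)$, so \eqref{ito2} and \eqref{sigma} give
\[
P(|W^\mu(\be)|\in dx)=dx\int_{\{c<\infty\}}e^{-l}\,\frac{e^{-x/w(c)}}{w(c)}\,\mu(dl,dc),\qquad x>0.
\]
Since $\sqrt\be\,|N|$ is exponential with mean one, this says that
\begin{equation}\label{exptime}
W^\mu(\be)\overset d=\sqrt\be\,\Sigma N,\qquad\text{where $\Sigma$ has law $\rho(\mu)$.}
\end{equation}

Suppose that $X_n/\sqrt n\Rightarrow Z$, and let $\mu$ be a limit point of $\mu_r$. Then $W^\mu(t)\overset d=\sqrt tZ$ for every $t$, so $\sqrt\be Z\overset d=\sqrt\be\,\Sigma N$. The characteristic function of $\log\be$ is $2^{iu}\Gamma(1+iu)$, which has no zeros. Therefore $|Z|\overset d=\Sigma|N|$, and by symmetry $Z\overset d=\Sigma N$. The identity $Ee^{iuZ}=Ee^{-u^2\Sigma^2/2}$ determines $\rho(\mu)$, so $\rho_r$ converges.

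Conversely, suppose that $\rho_r$ converges to the law of $\Sigma$. By compactness and \eqref{exptime}, $\cali_r(\be)\Rightarrow\sqrt\be\,\Sigma N$. Let $\mu$ be a limit point of $\mu_r$. Since $\cali_r(v^2\be)=v\,\cali_{vr}(\be)$, we get $W^\mu(v^2\be)\overset d=\sqrt{v^2\be}\,\Sigma N$ for all $v>0$. Uniqueness of Laplace transforms and continuity of the paths give $W^\mu(1)\overset d=\Sigma N$. This proves Theorem~\ref{th:crit}-(iii).

If $k\veps_k\to\theta$, then \eqref{labels} holds with $v_k(r)=k/r$ and $\nu=w(\theta)\delta_\theta$. The excursions of $W_\nu$ have intensity $dv\,\mn_{\theta/v}$. For $\theta=0$ this is Brownian motion, by It\^o's theorem. For $\theta>0$, the relation $x=w(\theta/v)$ is equivalent to $v=2\theta x/(1-x^2)$, and
\[
-\log P(\Sigma_\theta>x)=\int_0^vw(\theta/u)\,du=\frac{2\theta x^2}{1-x^2}+\theta\log(1-x^2).
\]
This proves the corollary.\qed

\subsection{Proof of Theorem~\ref{th:super}}
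Clearly (i) implies (ii). If (ii) holds, then $\rho_r\to\delta_1$, so every limit point of $\mu_r$ is carried by $\{c=0\}$. That is,
\begin{equation}\label{zero}
\mu_r([0,L]\times(\delta,\infty])\to0\qquad\text{for all }L,\delta>0.
\end{equation}
In turn \eqref{zero} implies (i), by Proposition~\ref{prop:conv}. It remains to compare \eqref{zero} with (iii). We use the bounds
\[
\frac{y_k\wedge r}{3r^2}\le w_k(r)\le\frac{y_k\wedge r}{r^2}.
\]

Assume (iii). Let $n=\lceil Mr\rceil$, where $M=\max(1,1/\delta,3L)$. Then $\ell_{K_n}(r)\ge n/(3r)\ge L$. So the measure in \eqref{zero} is at most $r^{-2}\sum_{k\le K_n,\,\veps_k>1/n}y_k$, which tends to zero.

Assume \eqref{zero}, and take $r=n$. The $n$ indices $k\le K_n$ with $\veps_k\le1/n$ have total weight at most one. Hence $\ell_{K_n}(n)\le2$ for large $n$, and the sum in (iii) is at most $3n^2\mu_n([0,2]\times(1,\infty])=o(n^2)$.\qed

\section{Subcritical Regime}\label{sec:sub}

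We first estimate the laws of $T_k$ and $\eta_n$, and deduce that the walk is in equilibrium on scales below $s_{k_n}$. We then prove Theorem~\ref{th:class}, followed by Theorem~\ref{th:sub} and the remaining corollaries.

\subsection{Estimates for $T_k$ and $\eta_n$}
Put $F_k(s)=s^{-4}\sum_{j\le k}(y_j\wedge s)^3$. Then $sF_k(s)$ is non-increasing, $s^4F_k(s)$ is non-decreasing, and $F_k(s_k)=1$. The sequence $(s_k)$ increases and $k^{1/4}\le s_k\le k$. In particular $\omega_k\le1/s_k\to0$.

\begin{lemma}\label{lem:growth}
For $k\ge2$ we have $\log(s_k/s_{k-1})\asymp\omega_k\,(1\wedge y_k/s_k)^2$. In particular $\Omega_k\to\infty$, and $|\log(s_j/s_k)|\le CL$ for $j\in\Delta_k(L)$.
\end{lemma}

\begin{proof}
Let $x=\omega_k(1\wedge y_k/s_k)^2=(y_k\wedge s_k)^3/s_k^4$, so that $x\le2^{-1/4}$. The number $1-x=F_{k-1}(s_k)$ lies between $(s_{k-1}/s_k)^4$ and $s_{k-1}/s_k$.
\end{proof}

\begin{lemma}\label{lem:T}
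Let $T_k'$ be an independent copy of $T_k$. For $M\ge1$,
\begin{gather}
P(|T_k-T_k'|>Ms_k^2)\le CM^{-1/2},\label{conc}\\
\sum_m|P(T_k=m)-P(T_k=m+2)|=2\max_mP(T_k=m)\le Cs_k^{-2}.\label{smooth}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mom}, $\sum_{j\le k}E[(\tau_j\wedge Ms_k^2)^2]\le CM^{3/2}s_k^4$. So the probability that some $\tau_j$ with $j\le k$ exceeds $Ms_k^2$ is at most $CM^{-1/2}$. Chebyshev's inequality for the truncated sums then gives \eqref{conc}.

By \eqref{gf} and the expansion $\log\frac2{1+\sqrt{1-z}}=\sum_{i\ge1}\frac{u_i}{2i}z^i$, the variable $T_k/2-k$ has generating function
\[
\exp\Bigl(\sum_{i\ge1}\frac{v_i}i(z^i-1)\Bigr),\qquad v_i=\frac{u_i}2\sum_{j\le k}(1-\veps_j^2)^i.
\]
A law on $\zz_+$ of this form, with $(v_i)$ non-negative and non-increasing, is discrete self-decomposable and hence unimodal \cite[Section~2]{svh}. This gives the equality in \eqref{smooth}.

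Let $\varphi$ be the characteristic function of $T_k/2$, and let $s_k^{-2}\le|t|\le\pi$. Then $-\log|\varphi(t)|=\sum_i(v_i/i)(1-\cos it)$. For each $j$, keep only the terms with $i\le y_j^2\wedge(\pi/|t|)$. This gives
\[
-\log|\varphi(t)|\ge\kappa t^2\sum_{j\le k}(y_j\wedge|t|^{-1/2})^3=\kappa F_k(|t|^{-1/2})\ge\kappa s_k|t|^{1/2}.
\]
Hence $\int_{-\pi}^\pi|\varphi|\le Cs_k^{-2}$, and Fourier inversion completes the proof.
\end{proof}

\begin{proposition}\label{prop:eta}~
\begin{itemize}
\item[(i)] $P(\eta_n=k)\le C\omega_k$ for all $n$ and $k$.
\item[(ii)] If $n-m$ is even, then
\[
\sum_{j>k}\sum_x\bigl|P(X_n=x,\eta_n=j)-P(X_m=x,\eta_m=j)\bigr|\le\frac{C|n-m|}{s_k^2}.
\]
\item[(iii)] The sequences $\Omega_{\eta_n}-\Omega_{k_n}$ and $\log(s_{\eta_n}/s_{k_n})$ are tight.
\end{itemize}
\end{proposition}

Since $\eta_{2i+1}=\eta_{2i}$, part (ii) implies that for all $n$ and $m$,
\begin{equation}\label{etatv}
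\sum_{j>k}|P(\eta_n=j)-P(\eta_m=j)|\le C(|n-m|+1)s_k^{-2}.
\end{equation}

\begin{proof}
(i) We may take $k\ge2$. Write $P(\eta_n=k)=\sum_{i\ge0}P(T_{k-1}=n-i)P(\tau_k>i)$. The terms with $i\ge s_k^2$ add up to at most $P(\tau_k>s_k^2)$. For the others, use \eqref{smooth} and $s_{k-1}\asymp s_k$. The total is at most $Cs_k^{-2}E(\tau_k\wedge s_k^2)\le C\omega_k$.

(ii) Let $p_i$ be the law of $(X,\eta)$ at time $T_k+i$. The process after time $T_k$ is independent of $T_k$. So for $j>k$,
\[
P(X_n=x,\eta_n=j)=\sum_{i\ge0}P(T_k=n-i)\,p_i(x,j),
\]
and the claim follows from \eqref{smooth}.

(iii) Let $k<l$. Since $(y\wedge s)/s^2$ decreases in $s$, Lemma~\ref{lem:mom} gives
\[
Ee^{-(T_l-T_k)/s_k^2}\le\exp\Bigl(-\kappa\sum_{k<j\le l}\frac{y_j\wedge s_k}{s_k^2}\Bigr)\le e^{-\kappa(\Omega_l-\Omega_k)}.
\]
Together with \eqref{conc}, this shows that for every $M\ge1$,
\begin{align*}
P(\eta_n\le k)P(\eta_n>l)&=P(T_k'>n\ge T_l)\le P(T_k'-T_k>T_l-T_k)\\
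&\le CM^{-1/2}+e^{M-\kappa(\Omega_l-\Omega_k)}.
\end{align*}
Taking $k=k_n$ bounds the upper tail of $\Omega_{\eta_n}-\Omega_{k_n}$, and taking $l=k_n-1$ bounds its lower tail. The second sequence is then tight by Lemma~\ref{lem:growth}.
\end{proof}

\subsection{Local equilibrium}

\begin{proposition}\label{prop:eq}
Let $b_n\to\infty$ and $b_n=o(s_{k_n})$. If $b_nD_n\Rightarrow\Gamma\in[0,\infty]$ along a subsequence, then $R_n/b_n\Rightarrow|\xi|/\Gamma$ in $[0,\infty]$ along that subsequence, with $\xi$ independent of $\Gamma$.
\end{proposition}

\begin{proof}
Write $b=b_n$. Passing to a further subsequence, let $\Pi$ be the limit law of $(R_n/b,bD_n)$ on $[0,\infty]^2$. By Proposition~\ref{prop:eta}-(iii), we can choose $k=k(n)$ such that $P(\eta_n\le k)\to0$ and $s_k/b\to\infty$. By part (ii) of the same proposition, the law of $(R_m/b,bD_m)$ tends to $\Pi$ uniformly over those $m\in[n,n+b^2]$ for which $m-n$ is even. The parity restriction can be dropped, because $P(\eta_{m+1}\ne\eta_m)=P(X_{m+1}=0)\to0$.

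Let $g$ be continuous with compact support in $[0,\infty)$. Let $f$ be smooth on $[0,\infty)$, with $f(0)=f'(0)=0$ and $f'$ compactly supported. Put $Y_m=f(R_m/b)g(bD_m)$. The drift changes only on arrival at zero, where $f$ vanishes, so $Y_{m+1}=f(R_{m+1}/b)g(bD_m)$. Taylor's formula gives
\[
b^2E(Y_{m+1}-Y_m)=E\bigl[g(bD_m)\bigl(\tfrac12f''(R_m/b)-bD_mf'(R_m/b)\bigr)\bigr]+O(1/b).
\]
Here the case $R_m=0$ is covered because $f'(0)=0$. Summing over $n\le m<n+[b^2]$ and letting $n\to\infty$, we obtain
\[
\int g(c)\bigl(\tfrac12f''(x)-cf'(x)\bigr)\,\Pi(dx,dc)=0.
\]
So, for almost every finite $c$, the conditional law $\Pi_c$ of $x$ satisfies $\int(\frac12f''-cf')\,d\Pi_c=0$ for all such $f$.

Taking $f'$ supported in $(0,\infty)$ shows that on $(0,\infty)$ the measure $\Pi_c$ is a multiple of $e^{-2cx}dx$. Integration by parts shows that this part contributes zero for every admissible $f$. Taking $f''(0)\ne0$ then gives $\Pi_c(\{0\})=0$. For $c=0$ the multiple must vanish, so $\Pi_0=\delta_\infty$.

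Finally, Lemma~\ref{lem:comp}-(iii) gives $\Pi(x>u,c>v)\le e^{-2uv}$ for all $u,v>0$. Thus, almost surely, $x<\infty$ when $c>0$, and $x=0$ when $c=\infty$. In every case $\Pi_c$ is the law of $|\xi|/c$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:class}}
By Lemma~\ref{lem:comp}-(v), $b_n\to\infty$. Since $Z$ is nonzero, Lemma~\ref{lem:comp}-(iii) provides $a,K,p>0$ such that
\begin{equation}\label{alive}
P(R_m\ge ab_m,\ D_m\le K/b_m)\ge2p\qquad\text{for all large }m.
\end{equation}
The two cases are distinguished by the tail $Q(x)=P(|Z|>x)$. Put
\[
\gamma=\limsup_{x\to\infty}\frac{-\log Q(x)}{x^2}\in[0,\infty].
\]
If $b_n^2/n\ge u>0$ along a subsequence, then $Q(x)\le P(|N|>x\sqrt u)$ by Lemma~\ref{lem:comp}-(i). Hence $\limsup b_n^2/n$ is finite and at most $2\gamma$.

\smallskip
\noindent{\bf The case $\gamma>0$.} Fix $t>1/(2\gamma)$ and $\delta\in(0,1)$, and let $m(n)=n-[tb_n^2]$. We claim that for some $n_0$,
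\begin{equation}\label{contract}
b_{m(n)}\le\delta b_n\qquad\text{whenever }m(n)\ge n_0.
\end{equation}
Otherwise there is a sequence along which $m=m(n)\to\infty$ and, by \eqref{alive},
\[
P\bigl(R_m\ge a\delta b_n,\ D_m\le K/(\delta b_n)\bigr)\ge2p.
\]
Let $B$ be a Brownian motion started at $a\delta$ with drift $-K/\delta$. Lemma~\ref{lem:comp}-(iv) and Donsker's theorem give
\[
Q(x)\ge2p\,P\bigl(B_t>x,\ \min_{[0,t]}B>0\bigr)=e^{-(1+o(1))x^2/2t}\qquad\text{as }x\to\infty.
\]
This contradicts $\gamma>1/(2t)$, and proves \eqref{contract}.

Enlarge $n_0$ so that $m(n)<n$ for $n\ge n_0$. Iterating $n\mapsto m(n)$ until the value drops below $n_0$, we get $n\le n_0+tb_n^2/(1-\delta^2)$. As $t$ and $\delta$ are arbitrary, $\liminf b_n^2/n\ge2\gamma$. So $b_n^2/n\to2\gamma\in(0,\infty)$, and Theorem~\ref{th:crit}-(iii) gives (a).

\smallskip
\noindent{\bf The case $\gamma=0$.} Now $b_n^2=o(n)$. Fix $L\ge1$. We claim that for large $n$,
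\begin{equation}\label{slow}
b_m>b_n/4\qquad\text{for all }m\in[n-Lb_n^2,n].
\end{equation}
If $b_m\le b_n/4$ and $R_n>xb_n$, then $R_m\ge3xb_m$ or $R_n-R_m\ge xb_n/4$. If \eqref{slow} failed infinitely often, Lemma~\ref{lem:comp}-(ii) would thus give $Q(x)\le Q(2x)+e^{-x^2/(32L)}$ for all $x>0$. By iteration, $Q(x)\le\sum_{i\ge0}e^{-4^ix^2/(32L)}$, which contradicts $\gamma=0$.

Let $k=k(n)$ be the smallest integer with $P(\eta_n>k)\le p$, and let
\[
J=\{j\le k:\veps_j\le4K/b_n\}.
\]
By \eqref{alive} and \eqref{slow}, $P(\eta_m\in J)\ge p$ for all $m\in[n-Lb_n^2,n]$ when $n$ is large. Summing over $m$ and using Lemma~\ref{lem:mom},
\[
pLb_n^2\le\sum_{j\in J}E(\tau_j\wedge2Lb_n^2)\le C|J|\sqrt L\,b_n.
\]
The set $J$ does not depend on $L$, so $|J|/b_n\to\infty$. Hence $F_k(Mb_n)\to\infty$ for every fixed $M$, which implies $s_k/b_n\to\infty$. Since $P(\eta_n\ge k)>p$, Proposition~\ref{prop:eta}-(iii) gives $s_k=O(s_{k_n})$. Therefore $b_n=o(s_{k_n})$.

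By Proposition~\ref{prop:eq}, every limit point $\Gamma$ of $b_nD_n$ satisfies $Ee^{-2x\Gamma}=Q(x)$ for $x>0$. This determines the law of $\Gamma$ and shows that $\Gamma>0$ almost surely. So (b) holds with $V=1/\Gamma$. The converse statement follows from Proposition~\ref{prop:eq} and symmetry.

\smallskip
\noindent{\bf Every law of $V$ occurs.} For $i\ge2$, choose a list of at most $i$ numbers $v\in[1/i,i]$, so that the measures $\sum v\delta_v/\sum v$ converge to the law of $V$ as $i\to\infty$. For $2^i\le k<2^{i+1}$, let $v_k$ run periodically through the $i$-th list, and set $y_k=i^2v_k$. For $k\le3$ set $y_k=2$ and $v_k=1$.

Then $y_k\to\infty$ and $y_k=O(\log^3k)$. Hence $ET_k=O(k\log^3k)$, and $\log\eta_n/\log n\to1$ in probability. With $b_n=(\log_2n)^2$, condition \eqref{caseb} therefore reduces to $v_{\eta_n}\Rightarrow V$.

Let $g$ be bounded and continuous, and let $h=[n^{1/3}]$. By \eqref{etatv} with $k=[n^{4/5}]$,
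\[
h\,Eg(v_{\eta_n})=E\sum_{m=n}^{n+h-1}g(v_{\eta_m})+o(h).
\]
The sum differs from $\sum_j\mathbf 1_{\{n<T_{j-1}\le n+h\}}\tau_jg(v_j)$ by $O(\max_{j\le2n}\tau_j)$. This error has mean $O(\log^7n)$, by the tail bound in Lemma~\ref{lem:mom}. Since $\tau_j$ is independent of $T_{j-1}$,
\begin{equation}\label{wald}
h\,Eg(v_{\eta_n})=E\sum_{\eta_n<j\le\eta_{n+h}}(1+y_j)g(v_j)+o(h).
\end{equation}
Suppose that $Eg(V)=0$. Over a complete period of the $i$-th list, $\sum(1+y_j)g(v_j)=o\bigl(\sum(1+y_j)\bigr)$ as $i\to\infty$. The incomplete periods contribute $O(\log^5n)$ to \eqref{wald}. Comparing with \eqref{wald} for the constant function $1$, we conclude that $Eg(v_{\eta_n})\to0$.\qed

\subsection{Proof of Theorem~\ref{th:sub}}
We will use an elementary fact. If $x_i>0$ and $\psi$ is positive and non-decreasing on $(0,\infty)$, then
\begin{equation}\label{recursion}
\log x_{i+1}\le\log x_i-\psi(x_i)+o(1)\quad\text{implies}\quad x_i\to0.
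\end{equation}
Indeed, fix $\delta>0$ and let $i$ be large. If $x_i\ge\delta$, then $x_{i+1}\le e^{-\psi(\delta)/2}x_i$. Otherwise $x_{i+1}\le2\delta$.

\smallskip
\noindent{\bf (i) implies (ii).} The law of $\xi$ is not sub-Gaussian, so case (b) of Theorem~\ref{th:class} applies. Then $Ee^{-2x/V}=e^{-2x}$ for all $x>0$, and $V=1$.

\smallskip
\noindent{\bf (ii) implies (iii).} Let $k$ be large. Put $s=s_k$ and $l=\max\Delta_k(3)$, and let $t$ be an integer median of $T_k$. By \eqref{conc}, $P(T_k>t+Ms^2)\le CM^{-1/2}$. By Lemmas~\ref{lem:mom} and~\ref{lem:growth},
\[
P(T_l-T_k>Ms^2)\le\sum_{k<j\le l}\frac{E(\tau_j\wedge Ms^2)}{Ms^2}\le CM^{-1/2}.
\]
So we can fix $M$, independent of $k$, such that $P(t\le T_{j-1}\le t+2Ms^2)\ge1/4$ for $k<j\le l$. Let $I$ be the set of integers in $[t,t+(2M+1)s^2]$. Then
\begin{equation}\label{lower}
\sum_{n\in I}P(\eta_n=j)\ge\tfrac14E(\tau_j\wedge s^2)\ge\kappa s^2\omega_j,\qquad k<j\le l.
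\end{equation}

For $n\in I$ we have $P(\eta_n>k)\ge1/2$. By \eqref{etatv}, the laws of $\eta_n$ and $\eta_m$ have common mass at least $1/4$ whenever $n,m\in I$ and $|n-m|\le\kappa s^2$. By (ii), $b_n/b_m\to1$ uniformly over such pairs as $k\to\infty$. A bounded number of such steps covers $I$, so $b_n/b_t\to1$ uniformly on $I$. Now \eqref{lower} gives
\[
\sum_{k<j\le l}\omega_j\bigl(1\wedge|b_t\veps_j-1|\bigr)\le C\max_{n\in I}E\bigl(1\wedge|b_tD_n-1|\bigr)\to0.
\]
Every window $\Delta_{k'}(1)$ with $k'$ large lies in such an interval $(k,l]$, with $k\to\infty$ as $k'\to\infty$. This proves (iii).

\smallskip
\noindent{\bf (iii) implies (ii) and (i).} If $k'\in\Delta_k(1)$, the set $\Delta_k(1)\cap\Delta_{k'}(1)$ has $\omega$-mass at least $1-o(1)$. So \eqref{flat} forces $\beta_{k'}\sim\beta_k$, uniformly in $k'$. By iteration, for each fixed $L$ we have $\beta_j\sim\beta_k$ uniformly on $\Delta_k(L)$, and \eqref{flat} holds with $\Delta_k(L)$ in place of $\Delta_k(1)$. Parts (i) and (iii) of Proposition~\ref{prop:eta} now give (ii) with $b_n=\beta_{k_n}$. Since $D_n\to0$ almost surely, $b_n\to\infty$.

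Next we show that
\begin{equation}\label{small}
\beta_k=o(s_k).
\end{equation}
Let $j_i=\min\{j:\Omega_j\ge i\}$ and $x_i=\beta_{j_i}/s_{j_i}$. For large $i$, the indices $j\in(j_i,j_{i+1}]$ with $y_j\ge\beta_{j_i}/2$ have $\omega$-mass at least $1/2$, and they satisfy $s_j\le Cs_{j_i}$. By Lemma~\ref{lem:growth}, $\log(s_{j_{i+1}}/s_{j_i})\ge\kappa(1\wedge x_i)^2$. Since $\beta_{j_{i+1}}\sim\beta_{j_i}$, \eqref{recursion} gives $x_i\to0$, and \eqref{small} follows. Proposition~\ref{prop:eq} now yields (i) with $b_n=\beta_{k_n}$.

Any two sequences satisfying (ii) are asymptotically equivalent, which proves the last assertion of the theorem.\qed

\subsection{Proofs of Corollaries~\ref{cor:rv} and~\ref{cor:mono}}

\begin{proof}[Proof of Corollary~\ref{cor:rv}]
Let $-\alpha\le0$ be the index of $\veps$. We use Karamata's theorem and the uniform convergence theorem \cite[Chapter~1]{bgt}. They give $ET_k\sim ky_k/(1+\alpha)$ and $\operatorname{Var}T_k=O(ky_k^3)$. If $k\veps_k\to\infty$, it follows that $T_k/ET_k\to1$ in probability. Hence $\eta_n/c_n\to1$ and $\veps_{\eta_n}/\veps_{c_n}\to1$ in probability, and Theorem~\ref{th:sub} applies.

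Conversely, \eqref{flat} and \eqref{small} give $\inf_{j\ge k}y_j=O(\beta_k)=o(s_k)=o(k)$. If $\alpha>0$, this infimum is equivalent to $y_k$. If $\alpha=0$, then $y_k=o(k)$ automatically.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mono}]
Conditions (i) and (ii) are sufficient by Corollary~\ref{cor:crit}. Put $S_k=\sum_{j\le k}y_j^3$ and $k'=k+\lceil d_k\rceil$. When all $y_j$ are finite, $d_k=S_k^{1/2}/y_k\ge y_k^{1/2}\to\infty$.

\smallskip
\noindent{\bf Sufficiency of (iii).} Let $x_k=y_k^2/S_k^{1/2}$. Then $S_{k'}\sim S_k(1+x_k)$, so $x_{k'}\sim x_k/\sqrt{1+x_k}$. By \eqref{recursion}, $x_k\to0$ along the orbit $1,1',1'',\dots$. Since $x_j\le(1+o(1))x_k$ for $k\le j\le k'$, the whole sequence tends to zero. So for large $k$ we have $s_k^4=S_k$ and $\omega_k=1/d_k$. In particular $y_k=o(s_k)=o(k)$.

On $[k,k']$ we have $s_j\sim s_k$ and $\omega_j\sim\omega_k$, whence $\Omega_{k'}-\Omega_k\to1$. Therefore $y_j\sim y_k$ and $s_j\sim s_k$ uniformly on $\Delta_k(L)$ for each $L$. Thus \eqref{flat} holds with $\beta_k=y_k$.

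Now take $k=k_n$. We have $\operatorname{Var}T_k\le s_k^4$, and both $P(T_k>n)$ and $P(T_{k-1}\le n)$ are at least $1/2$. By Chebyshev's inequality, $ET_k\ge n-2s_k^2$ and $ET_{k-1}\le n+2s_k^2$. Since $E\tau_j\sim\omega_js_k^2$ on $\Delta_k(4)$, it follows that $c_n\in\Delta_k(4)$ for large $n$. So $y_{c_n}\sim y_{k_n}$, and Theorem~\ref{th:sub} gives $\veps_{c_n}X_n\Rightarrow\xi$.

\smallskip
\noindent{\bf Necessity in case (a) of Theorem~\ref{th:class}.} Here $\rho_r$ converges to a measure other than $\delta_0$. Put
\[
\Lambda(x)=\#\{j:y_j<x\},\qquad A(x)=\sum_{j:\,y_j<x}y_j.
\]
By monotonicity, $\rho_r([0,w(c)))=1-\exp(-\ell_{\Lambda(r/c)}(r))$. So $\ell_{\Lambda(r/c)}(r)$ converges in $[0,\infty]$ for all but countably many $c>0$. Since $w_j(r)=y_jr^{-2}/\bigl(1+\sqrt{1+y_j^2/r^2}\bigr)$, we have, with $x=r/c$,
\[
2c^2\ell_{\Lambda(x)}(r)\le A(x)/x^2\le2c^2(1+c^{-2})\,\ell_{\Lambda(x)}(r).
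\]
Letting $c\to\infty$ shows that $A(x)/x^2$ has a limit $\theta/2\in[0,\infty]$. The value $\theta=\infty$ would give $\rho_r\to\delta_0$, so $\theta<\infty$. The identity $\Lambda(x)=A(x)/x+\int_0^xA(u)u^{-2}du$ then gives $\Lambda(x)/x\to\theta$. If all $y_k$ are finite, then $\Lambda(y_k)<k\le\Lambda(y_k+1)$, so $k\veps_k\to\theta$. Otherwise $\veps_k=0$ for large $k$. Thus (i) or (ii) holds.

\smallskip
\noindent{\bf Necessity in case (b).} By monotonicity, $y_{k_n}$ is a median of $y_{\eta_n}$. So \eqref{caseb} gives $y_{k_n}=O(b_n)=o(s_{k_n})$. Every large $k$ equals some $k_n$, because $k_n\to\infty$ and $k_{n+1}\le k_n+1$. Hence $y_k=o(s_k)$, and by Lemma~\ref{lem:growth}, for large $k$,
\begin{equation}\label{subexp}
\log y_k\le\log s_k=o(\Omega_k).
\end{equation}

Suppose that $V$ is not constant. Choose $0<v_1<v_2$ with $P(V<v_1)>0$ and $P(V>v_2)>0$. By Proposition~\ref{prop:eta}-(iii), there is an $L$ such that, for all large $n$, the window $\Delta_{k_n}(L)$ contains indices $i,j$ with $y_i<v_1b_n$ and $y_j>v_2b_n$. So $y$ grows by at least the factor $v_2/v_1$ across every window $\Delta_k(L)$ with $k$ large. This contradicts \eqref{subexp}.

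Thus $V$ is a positive constant, and by Theorem~\ref{th:sub} and its proof, \eqref{flat} holds for windows of every fixed radius. Monotonicity then gives $y_j\sim y_k$ uniformly on $\Delta_k(2)$. Since $y_k=o(s_k)$, we have $s_k^4=S_k$ for large $k$, and $s_j\sim s_k$ on $\Delta_k(2)$ by Lemma~\ref{lem:growth}. Hence $\omega_j\sim1/d_k$ on $\Delta_k(2)$. So $k'\in\Delta_k(2)$ for large $k$, and (iii) follows.
\end{proof}

\end{document}
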